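\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\def\bq{{\boldsymbol q}}
\def\br{{\boldsymbol r}}
\def\bx{{\boldsymbol x}}
\def\by{{\boldsymbol y}}
\def\bk{{\boldsymbol k}}
\def\bv{{\boldsymbol v}}
\def\bw{{\boldsymbol w}}
\def\bxi{{\boldsymbol\xi}}
\def\bzeta{{\boldsymbol\zeta}}
\def\bal{{\boldsymbol\alpha}}
\def\bbe{{\boldsymbol\beta}}
\def\bo{{\bf 0}}
\def\eps{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Four-Frequency Moment Formula\\ for Waves in the Scintillation Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wide beam that travels far through a weakly fluctuating medium develops a speckle pattern. The dependence of this pattern on frequency is governed by the fourth-order moment of the paraxial Green's function at four nearby frequencies. Garnier and S\o lna gave an expansion of this moment in the scintillation regime, with a remainder that vanishes in $L^1$ in the Fourier domain. We give a short and complete proof of their expansion in which no oscillatory integral is estimated. The error in the Gaussian summation rule is confined near a resonant cone, because the generator of the moment equation commutes with its propagator. The same error is controlled by a fixed positive measure that gives no mass to the cone. It must therefore vanish. The only hypothesis on the medium is that its power spectral density is integrable.
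\end{abstract}

\section{Introduction}

The mean of a time-reversed wave in a random medium is a second-order moment of the Green's function, and its variance is a fourth-order moment. If the source is broadband, or if the recorded field is reemitted at a shifted frequency, then these moments involve several frequencies. In the white-noise paraxial model \cite{dawson,gs09} they solve closed equations, but the fourth-order equation has no known explicit solution. Garnier and S\o lna found its asymptotic solution in the scintillation regime, first at one frequency \cite[Proposition~1]{gs16} and then at four frequencies \cite[Proposition~5.2]{gs23}. The latter expansion is the main theorem of \cite{gs23} and the basis of its signal-to-noise ratio analysis. Our purpose is to prove it by a simpler method. It is restated below as Proposition~\ref{prop:main}.

The existing arguments begin by removing the free propagation. This produces an equation with rapid phases, and the work consists in extracting cancellations from them. In \cite{gs16}, to which \cite{gs23} refers for the proof, a seven-term ansatz is inserted into an equation with seven scattering terms. The resulting source terms are examined in turn, and Gronwall's lemma is applied. Bal and Nair \cite{bn1} expand the solution operator on the space of finite measures and estimate the oscillatory contributions. Under further assumptions on the covariance they obtain moments of all orders, with rates, and they treat several frequencies in a diffusive regime in \cite{bn2}. For narrow beams, Gaussian limits of the compensated field have been derived by diagrammatic and martingale methods \cite{bkr,gk}.

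Here the free propagation is kept. The Fourier transform of the moment then solves an autonomous equation
\[
\partial_z u=iH^\eps u+\mu*u,\qquad H^\eps\approx-\frac{c_o}{\omega_0\eps}\,Q ,
\]
where $Q$ is a quadratic form and $\mu$ is a finite measure. The initial condition $F^\eps$ is concentrated near the origin. Two observations control the error $E^\eps$ in the Gaussian summation rule.

- The derivative $\partial_zu$ solves the same equation as $u$. It is bounded in $L^1$ initially, so it stays bounded, and hence so does $H^\eps u$. This gives $\|H^\eps E^\eps\|_{L^1}=O(1)$, so that $E^\eps$ is negligible away from the cone $\{Q=0\}$.

- Discarding all phases gives $|E^\eps|\le\nu*F^\eps$, where $\nu$ is a finite measure that is independent of $\eps$ and satisfies $\nu(Q=0)=0$. Thus $E^\eps$ is also negligible near the cone.

These observations replace the whole analysis of rapid phases. What remains is a two-wave problem, which is settled by one use of Duhamel's formula. The seven terms of the expansion then come out as marginals of a Gaussian density and need not be guessed. The proof also covers the terms of order $\eps$ that are omitted from the moment equation in \cite{gs23}, some of which are unbounded operators.

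The ingredients have precedents. The first observation is the bounded derivative principle for singular limits with well-prepared data \cite{km,kreiss}, used here in $L^1$. The $L^1$ setting, the coordinates and the form of the summation rule come from \cite{gs16}, and the expansion in scattering events is used in \cite{bn1}. The factorization of $Q$ under conservation of momentum is familiar from the cubic Schr\"odinger equation, see for instance \cite{ckstt}. Our contribution is to combine the derivative bound with the positive majorant.

Section~\ref{sec:model} presents the model and three elementary properties of its propagators. Section~\ref{sec:two} deals with two waves. The theorem is stated and proved in Section~\ref{sec:four}. Section~\ref{sec:rev} applies the same argument to a mirror with small elements.

\section{The Paraxial Green's Function and Its Moments}
\label{sec:model}

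\subsection{The Moment Equation}

The paraxial Green's function solves the It\^o-Schr\"odinger equation
\[
d\hat G(\omega,z,\bx,\by)=\frac{ic_o}{2\omega}\Delta_\bx\hat G\,dz+\frac{i\omega}{2c_o}\hat G\circ dB(z,\bx),\qquad \hat G(\omega,0,\bx,\by)=\delta(\bx-\by),
\]
where $\bx,\by\in\RR^2$ and $B$ is a real Brownian field with covariance $\min\{z,z'\}C(\bx-\bx')$. The power spectral density $\hat C(\bk)=\int C(\bx)e^{-i\bk\cdot\bx}d\bx$ is even and nonnegative. We assume only that $\hat C\in L^1(\RR^2)$.

A time-reversal mirror with radius $r_0$ and element size $\rho_0$, recording at frequency $\tilde\omega_j$ and emitting at frequency $\omega_j$, generates the field
\[
u_j(z,\bx,\by)=\iint e^{-\frac{|\bx'|^2}{r_0^2}-\frac{|\by'|^2}{4\rho_0^2}}\,
\hat G\big(\omega_j,z,\bx,\bx'+\tfrac{\by'}2\big)\,
\overline{\hat G\big(\tilde\omega_j,z,\by,\bx'-\tfrac{\by'}2\big)}\,d\bx'd\by' .
\]
The fourth-order moment is $M_2=\EE[u_1(z,\bx_1,\by_1)u_2(z,\bx_2,\by_2)]$. As in \cite{gs23}, our starting point is the classical equation that It\^o's formula gives for it:
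\begin{equation}
\label{eq:M2}
\partial_zM_2=\frac{ic_o}{2}\sum_{j=1}^2\Big(\frac{\Delta_{\bx_j}}{\omega_j}-\frac{\Delta_{\by_j}}{\tilde\omega_j}\Big)M_2+\frac{U}{4c_o^2}M_2 ,
\end{equation}
where
\begin{align*}
U&=\sum_{j,l=1}^2\omega_j\tilde\omega_lC(\bx_j-\by_l)-\omega_1\omega_2C(\bx_1-\bx_2)-\tilde\omega_1\tilde\omega_2C(\by_1-\by_2)-\sum_{j=1}^2\frac{\omega_j^2+\tilde\omega_j^2}{2}C(\bo),\\
M_2|_{z=0}&=\prod_{j=1}^2\exp\Big(-\frac{|\bx_j+\by_j|^2}{4r_0^2}-\frac{|\bx_j-\by_j|^2}{4\rho_0^2}\Big).
\end{align*}

\subsection{The Scintillation Regime}

This regime is the limit $\eps\to0$ after the substitutions
\begin{equation}
\label{eq:scaling}
C\to\eps C,\qquad r_0\to r_0/\eps,\qquad \rho_0\to\rho_0/\eps,\qquad z\to z/\eps,
\end{equation}
with the frequencies
\begin{equation}
\label{eq:freq}
\begin{aligned}
\omega_1&=\omega_0+\eps(\Omega_1+\Omega_2+\Omega_3),&\qquad \omega_2&=\omega_0+\eps(-\Omega_1+\Omega_2-\Omega_3),\\
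\tilde\omega_1&=\omega_0+\eps(\Omega_1-\Omega_2-\Omega_3),& \tilde\omega_2&=\omega_0+\eps(-\Omega_1-\Omega_2+\Omega_3).
\end{aligned}
\end{equation}
We set
\[
\gamma(\bk)=\frac{\omega_0^2\hat C(\bk)}{4(2\pi)^2c_o^2},\qquad
\sigma=\int\gamma=\frac{\omega_0^2C(\bo)}{4c_o^2},\qquad
K(z)=(2\pi)^4e^{-\sigma z}.
\]
The concentrated version of a profile $f\in L^1(\RR^n)$ is $f^\eps=\eps^{-n}f(\cdot/\eps)$. In particular we use the Gaussian probability densities
\[
\phi^\eps_\rho(\bxi)=\frac{\rho^2}{2\pi\eps^2}\exp\Big(-\frac{\rho^2|\bxi|^2}{2\eps^2}\Big),\qquad \bxi\in\RR^2 .
\]
The symbol $\|\cdot\|$ denotes the $L^1$-norm of a function, the total variation of a measure, or the norm of an operator on $L^1$. We fix an arbitrary $Z>0$. Two functions of $z$ with values in $L^1$ are related by $\simeq$ if the norm of their difference tends to zero as $\eps\to0$, uniformly in $z\in[0,Z]$.

\subsection{The Propagator in the Fourier Domain}

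Let $H$ be a real continuous function on $\RR^n$ and let $\mu$ be a finite signed measure. Multiplication by $e^{izH}$ is a strongly continuous group of isometries of $L^1(\RR^n)$, and convolution with $\mu$ is bounded. By the bounded perturbation theorem \cite[Sec.~III.1]{en}, the operator $f\mapsto iHf+\mu*f$, with domain $\{f\in L^1:Hf\in L^1\}$, generates a strongly continuous semigroup $S(z)=S[H,\mu](z)$. It satisfies $\|S(z)\|\le e^{z\|\mu\|}$ and
\begin{align}
\label{eq:duhamel}
S(z)f&=e^{izH}f+\int_0^zS(z-s)\big[\mu*(e^{isH}f)\big]ds\\
\label{eq:dyson}
&=\sum_{m\ge0}\ \int_{0<s_1<\dots<s_m<z}e^{i(z-s_m)H}\mu*\Big(\cdots e^{i(s_2-s_1)H}\mu*\big(e^{is_1H}f\big)\Big)ds_1\cdots ds_m .
\end{align}
The same series gives the propagator in $L^2$, so the two agree on $L^1\cap L^2$.

\begin{lemma}
\label{lem:S}
Let $f\in L^1(\RR^n)$.
\begin{enumerate}
\item[(i)] If the $m$ copies of $\mu$ in the $m$th term of \eqref{eq:dyson} are replaced by finite positive measures $\mu_1,\dots,\mu_m$, then the result has modulus at most $\frac{z^m}{m!}\mu_1*\cdots*\mu_m*|f|$ almost everywhere.
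\item[(ii)] We have $\|S[H,\mu](z)-S[H,\mu'](z)\|\le z\|\mu-\mu'\|e^{z\max(\|\mu\|,\|\mu'\|)}$. If $H_\eps\to H$ pointwise, then $S[H_\eps,\mu](z)f\simeq S[H,\mu](z)f$.
\item[(iii)] If $Hf\in L^1$, then $\|HS(z)f\|\le e^{z\|\mu\|}\big(\|Hf\|+2\|\mu\|\,\|f\|\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), bound each exponential by one. The inequality in (ii) follows by comparing the two series term by term. If $H_\eps\to H$ pointwise and $s_\eps\to s$, then $e^{is_\eps H_\eps}\to e^{isH}$ strongly on $L^1$. Dominated convergence in \eqref{eq:dyson} then gives $S[H_\eps,\mu](z_\eps)f\to S[H,\mu](z)f$ whenever $z_\eps\to z$, which amounts to uniform convergence on $[0,Z]$. For (iii), a semigroup preserves the domain of its generator and commutes with it, so
\[
iHS(z)f=S(z)\big(iHf+\mu*f\big)-\mu*S(z)f . \qedhere
\]
\end{proof}

\section{The Two-Frequency Moment in the Scintillation Regime}
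\label{sec:two}

Consider a wave with frequency $\omega$ and wavevector $\bxi+\bzeta/2$, and a conjugated wave with frequency $\tilde\omega$ and wavevector $\bxi-\bzeta/2$. We suppose that $\omega,\tilde\omega=\omega_0+O(\eps)$ and $\omega-\tilde\omega=2\eps\Omega$. With $\tau(\omega)=c_o/\omega$, the symbol of the free propagation of this pair is
\begin{align}
\nonumber
h^\eps_{\omega,\tilde\omega}(\bxi,\bzeta)&=-\frac1{2\eps}\Big(\tau(\omega)\big|\bxi+\tfrac\bzeta2\big|^2-\tau(\tilde\omega)\big|\bxi-\tfrac\bzeta2\big|^2\Big)\\
\label{eq:h}
&=-\frac{\tau(\omega)+\tau(\tilde\omega)}{2\eps}\,\bxi\cdot\bzeta-\frac{\tau(\omega)-\tau(\tilde\omega)}{2\eps}\Big(|\bxi|^2+\frac{|\bzeta|^2}4\Big).
\end{align}
For fixed $(\bxi,\bzeta)$ we therefore have
\begin{equation}
\label{eq:hlim}
h^\eps_{\omega,\tilde\omega}(\eps\bxi,\eps\bzeta)\to0,\qquad
h^\eps_{\omega,\tilde\omega}(\bxi,\eps\bzeta)\to h_{\bzeta,\Omega}(\bxi):=-\frac{c_o}{\omega_0}\bxi\cdot\bzeta+\frac{c_o\Omega}{\omega_0^2}|\bxi|^2 .
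\end{equation}
Scattering acts on the pair by convolution with $\gamma$ in $\bxi$. Leaving out the damping $e^{-\sigma z}$, the propagator of the pair is the operator $P^\eps(z)$ on $L^1(\RR^2\times\RR^2)$ that acts for each $\bzeta$ as $S[h^\eps_{\omega,\tilde\omega}(\cdot,\bzeta),\gamma](z)$.

The incoherent part of the field is described in \cite{gs23} by the solution $A(z,\bxi,\bzeta,\Omega)$ of
\begin{equation}
\label{eq:A}
\partial_zA=\frac{ic_o\Omega}{\omega_0^2}|\bxi|^2A+\int\gamma(\bk)\Big[A(\bxi-\bk)e^{\frac{ic_oz}{\omega_0}\bk\cdot\bzeta}-A(\bxi)\Big]d\bk+K(z)\gamma(\bxi)e^{\frac{ic_oz}{\omega_0}\bxi\cdot\bzeta},
\end{equation}
with $A|_{z=0}=0$, understood as a mild solution in $L^1(d\bxi)$. The substitution
\begin{equation}
\label{eq:AW}
A(z,\bxi,\bzeta,\Omega)=K(z)\,e^{\frac{ic_oz}{\omega_0}\bxi\cdot\bzeta}\,W(z,\bxi,\bzeta,\Omega)
\end{equation}
turns \eqref{eq:A} into $\partial_zW=ih_{\bzeta,\Omega}W+\gamma*W+\gamma$. Hence
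\begin{equation}
\label{eq:W}
W(z,\cdot,\bzeta,\Omega)=\int_0^zS[h_{\bzeta,\Omega},\gamma](z-s)\gamma\,ds,\qquad \|W(z,\cdot,\bzeta,\Omega)\|\le e^{\sigma z}-1 .
\end{equation}

\begin{proposition}
\label{prop:two}
Define the operator $T^\eps(z)$ on $L^1(\RR^2\times\RR^2)$ by
\[
[T^\eps(z)u](\bxi,\bzeta)=u(\bxi,\bzeta)+W\big(z,\bxi,\tfrac\bzeta\eps,\Omega\big)\int u(\bxi',\bzeta)\,d\bxi' .
\]
Then $P^\eps(z)f^\eps\simeq T^\eps(z)f^\eps$ for every profile $f\in L^1(\RR^2\times\RR^2)$.
\end{proposition}

\begin{proof}
Both operators act separately for each $\bzeta$, with norm at most $e^{\sigma Z}$. We change $\bzeta$ into $\eps\bzeta$. By dominated convergence it then suffices to consider a fixed $\bzeta$ for which $g=f(\cdot,\bzeta)$ is in $L^1(\RR^2)$, and to show that
\begin{equation}
\label{eq:fiber}
S[h_\eps,\gamma](z)g^\eps\simeq g^\eps+W(z,\cdot,\bzeta,\Omega)\int g,\qquad\text{where } h_\eps=h^\eps_{\omega,\tilde\omega}(\cdot,\eps\bzeta).
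\end{equation}
We have
\[
e^{izh_\eps}g^\eps\simeq g^\eps,\qquad \gamma*g^\eps\simeq\gamma\int g,\qquad S[h_\eps,\gamma](z)\gamma\simeq S[h_{\bzeta,\Omega},\gamma](z)\gamma .
\]
Indeed, the error in the first relation is at most $\int\min\{2,Z|h_\eps(\eps\bxi)|\}\,|g(\bxi)|d\bxi$, which vanishes by \eqref{eq:hlim}. The second relation follows from the continuity of translations in $L^1$. The third follows from \eqref{eq:hlim} and Lemma~\ref{lem:S}(ii). Inserting the three relations, in this order, into \eqref{eq:duhamel} and using \eqref{eq:W} gives \eqref{eq:fiber}.
\end{proof}

The two terms of $T^\eps$ are the coherent and incoherent parts of the pair. The choice $f=\phi^1_{\sqrt2\rho_0}(\bxi)\phi^1_{r_0/\sqrt2}(\bzeta)$ corresponds to the second-order moment in \cite[Proposition~5.1]{gs23}.

\section{The Four-Frequency Moment in the Scintillation Regime}
\label{sec:four}

\subsection{The Equation in the Fourier Domain}

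Following \cite{gs16,gs23}, we make the orthogonal change of variables
\begin{align*}
\bx_1&=\tfrac12(\br_1+\br_2+\bq_1+\bq_2),&\by_1&=\tfrac12(\br_1+\br_2-\bq_1-\bq_2),\\
\bx_2&=\tfrac12(\br_1-\br_2+\bq_1-\bq_2),&\by_2&=\tfrac12(\br_1-\br_2-\bq_1+\bq_2).
\end{align*}
Let $M_2^\eps$ be the moment in the regime \eqref{eq:scaling}--\eqref{eq:freq}. For $\bv=(\bxi_1,\bxi_2,\bzeta_1,\bzeta_2)\in\RR^8$ we define
\begin{align*}
\hat M^\eps_2\big(\tfrac z\eps,\bv\big)&=\int M_2^\eps\big(\tfrac z\eps,\bq_1,\bq_2,\br_1,\br_2\big)\,e^{-i\sum_j(\bq_j\cdot\bxi_j+\br_j\cdot\bzeta_j)}d\bq_1d\bq_2d\br_1d\br_2,\\
\widetilde M^\eps_2\big(\tfrac z\eps,\bv\big)&=\hat M^\eps_2\big(\tfrac z\eps,\bv\big)\exp\Big(\frac{ic_oz}{\omega_0\eps}Q(\bv)\Big),\qquad Q(\bv)=\bxi_1\cdot\bzeta_1+\bxi_2\cdot\bzeta_2 .
\end{align*}
Equation \eqref{eq:M2} becomes
\begin{equation}
\label{eq:hatM}
\partial_z\hat M_2^\eps=iH^\eps\hat M_2^\eps+\mu^\eps*\hat M_2^\eps,\qquad \hat M_2^\eps|_{z=0}=(2\pi)^8F^\eps,
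\end{equation}
where $F^\eps(\bv)=\phi^\eps_{\rho_0}(\bxi_1)\phi^\eps_{\rho_0}(\bxi_2)\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{r_0}(\bzeta_2)$ is the concentrated version of $F=F^1$. We now describe $H^\eps$ and $\mu^\eps$.

There are two ways to pair the waves with the conjugated waves. They correspond to two systems of coordinates on $\RR^8$, both with unit Jacobian:
\[
\bal_\pm=\frac{\bxi_2\pm\bxi_1}2,\quad \bbe_\pm=\bzeta_2\pm\bzeta_1,\qquad\text{and}\qquad
\bal'_\pm=\frac{\bzeta_2\pm\bxi_1}2,\quad \bbe'_\pm=\bxi_2\pm\bzeta_1 .
\]
Up to sign, the wavevectors dual to $\bx_1,\by_1,\bx_2,\by_2$ are
\[
\bal_++\tfrac12\bbe_+,\qquad \bal_+-\tfrac12\bbe_+,\qquad \bal_-+\tfrac12\bbe_-,\qquad \bal_--\tfrac12\bbe_- .
\]
The same expressions with primes give those dual to $\bx_1,\by_2,\bx_2,\by_1$. Thus
\begin{gather}
\label{eq:split}
H^\eps=h^\eps_{\omega_1,\tilde\omega_1}(\bal_+,\bbe_+)+h^\eps_{\omega_2,\tilde\omega_2}(\bal_-,\bbe_-)
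=h^\eps_{\omega_1,\tilde\omega_2}(\bal'_+,\bbe'_+)+h^\eps_{\omega_2,\tilde\omega_1}(\bal'_-,\bbe'_-),\\
\label{eq:Qsplit}
Q=\bal_+\cdot\bbe_++\bal_-\cdot\bbe_-=\bal'_+\cdot\bbe'_++\bal'_-\cdot\bbe'_- .
\end{gather}
By \eqref{eq:freq}, the offset $\Omega$ is $\Omega_2\pm\Omega_3$ for the unprimed pairs and $\Omega_2\pm\Omega_1$ for the primed pairs. By \eqref{eq:h}, uniformly in $\bv$,
\begin{equation}
\label{eq:HQ}
\eps H^\eps(\bv)=-\frac{c_o}{\omega_0}Q(\bv)+O(\eps|\bv|^2).
\end{equation}

The six arguments of $C$ in $U$ are, up to sign, $\bq_2\pm\bq_1$, $\br_2\pm\bq_1$ and $\bq_2\pm\br_2$. Accordingly we introduce three positive measures on $\RR^8$. Each is the sum of the two images of $\gamma(\bk)d\bk$ under the maps indicated:
\begin{equation}
\label{eq:abc}
\mu_a:\ \bk\mapsto(\pm\bk,\bk,\bo,\bo),\qquad
\mu_b:\ \bk\mapsto(\pm\bk,\bo,\bo,\bk),\qquad
\mu_c:\ \bk\mapsto(\bo,\bk,\bo,\pm\bk).
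\end{equation}
Every product of two frequencies is $\omega_0^2+O(\eps)$, so $\|\mu^\eps-(\mu_a+\mu_b-\mu_c-2\sigma\delta_\bo)\|=O(\eps)$. We abbreviate $S_\mu=S[H^\eps,\mu](z)$. The inequality in Lemma~\ref{lem:S}(ii) gives
\begin{equation}
\label{eq:MS}
\hat M_2^\eps\big(\tfrac z\eps,\cdot\big)\simeq K(z)^2\,S_{\mu_a+\mu_b-\mu_c}F^\eps .
\end{equation}

\noindent{\bf Remark.}
Equation \eqref{eq:hatM} is exact. The truncated equation displayed in \cite{gs23} is obtained by replacing $\mu^\eps$ by its limit and $\tau$ by its tangent $c_o(2\omega_0-\omega)/\omega_0^2$. Relations \eqref{eq:hlim}, \eqref{eq:split}, \eqref{eq:HQ} and \eqref{eq:MS} remain true after these replacements, so all our proofs apply to both equations.

\subsection{The Expansion of the Moment}

\begin{proposition}[Garnier and S\o lna {\cite[Proposition~5.2]{gs23}}]
\label{prop:main}
Let $R_0^{-2}=\frac12(r_0^{-2}+\rho_0^{-2})$ and, with $A$ the solution of \eqref{eq:A}, let
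\[
A_\pm=A\Big(z,\frac{\bxi_2\pm\bxi_1}2,\frac{\bzeta_2\pm\bzeta_1}\eps,\Omega_2\pm\Omega_3\Big),\qquad
A'_\pm=A\Big(z,\frac{\bzeta_2\pm\bxi_1}2,\frac{\bxi_2\pm\bzeta_1}\eps,\Omega_2\pm\Omega_1\Big).
\]
Then
\begin{align}
\nonumber
&\widetilde M_2^\eps\big(\tfrac z\eps,\bv\big)=K(z)^2\phi^\eps_{\rho_0}(\bxi_1)\phi^\eps_{\rho_0}(\bxi_2)\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{r_0}(\bzeta_2)\\
\nonumber
&\quad+\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{r_0}(\bzeta_2)\Big[\frac{K(z)}2\phi^\eps_{\rho_0}\Big(\frac{\bxi_1-\bxi_2}{\sqrt2}\Big)A_++\frac{K(z)}2\phi^\eps_{\rho_0}\Big(\frac{\bxi_1+\bxi_2}{\sqrt2}\Big)A_-+\frac14A_+A_-\Big]\\
\nonumber
&\quad+\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{\rho_0}(\bxi_2)\Big[\frac{K(z)}2\phi^\eps_{R_0}\Big(\frac{\bxi_1-\bzeta_2}{\sqrt2}\Big)A'_++\frac{K(z)}2\phi^\eps_{R_0}\Big(\frac{\bxi_1+\bzeta_2}{\sqrt2}\Big)A'_-+\frac14A'_+A'_-\Big]\\
\label{eq:main}
&\quad+R_2^\eps(z,\bv),
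\end{align}
where $\sup_{z\in[0,Z]}\|R_2^\eps(z,\cdot)\|_{L^1(\RR^8)}\to0$ as $\eps\to0$, for every $Z>0$.
\end{proposition}

\begin{proof}
{\it Step 1: the summation rule.} We claim that
\begin{equation}
\label{eq:rule}
E^\eps:=\big(S_{\mu_a+\mu_b-\mu_c}-S_{\mu_a}-S_{\mu_b}+S_0\big)F^\eps\simeq0 .
\end{equation}
By \eqref{eq:HQ} we have $\|H^\eps F^\eps\|=O(\eps)$. Applying Lemma~\ref{lem:S}(iii) to each of the four propagators, we find a constant $\Lambda$ such that, for all small $\eps$ and all $z\in[0,Z]$,
\begin{equation}
\label{eq:energy}
\|H^\eps E^\eps\|\le\Lambda .
\end{equation}

Next, the series \eqref{eq:dyson} writes $S_{\mu_a+\mu_b-\mu_c}$ as a signed sum over words $l_1\cdots l_m$ in the letters $a,b,c$. Subtracting $S_{\mu_a}+S_{\mu_b}-S_0$ removes exactly the empty word and the words $a\cdots a$ and $b\cdots b$. Lemma~\ref{lem:S}(i) gives, for $z\in[0,Z]$,
\begin{equation}
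\label{eq:major}
|E^\eps|\le\nu*F^\eps,\qquad \nu=\sum_{\text{remaining words}}\frac{Z^m}{m!}\,\mu_{l_1}*\cdots*\mu_{l_m}.
\end{equation}
The measure $\nu$ is independent of $\eps$ and $z$, and its mass is at most $e^{6\sigma Z}$.

We have $\nu(Q=0)=0$. Indeed, by \eqref{eq:abc}, each convolution in \eqref{eq:major} is a finite sum of images of $\gamma(\bk_1)\cdots\gamma(\bk_m)\,d\bk_1\cdots d\bk_m$ under linear maps for which
\[
\bzeta_1=\bo,\qquad \bxi_2=\sum_{j:\,l_j\ne b}\bk_j,\qquad \bzeta_2=\sum_{j:\,l_j\ne a}\pm\bk_j .
\]
For a remaining word neither sum is empty. Hence $Q=\bxi_2\cdot\bzeta_2$ is a nonzero polynomial in $(\bk_1,\dots,\bk_m)$: when all the $\bk_j$ lie on one axis, it is a product of two nonzero linear forms. Its zero set therefore has Lebesgue measure zero.

We now use \eqref{eq:energy} on the set where $|\eps H^\eps|>\sqrt\eps$, and \eqref{eq:major} on its complement:
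\begin{equation}
\label{eq:key}
\sup_{z\in[0,Z]}\|E^\eps\|\le\Lambda\sqrt\eps+\iint{\bf 1}\big\{|\eps H^\eps(\bw+\eps\bv)|\le\sqrt\eps\big\}\,F(\bv)\,d\bv\,\nu(d\bw).
\end{equation}
By \eqref{eq:HQ}, $\eps H^\eps(\bw+\eps\bv)$ tends to $-c_oQ(\bw)/\omega_0$, which is nonzero for $\nu$-almost every $\bw$. The integral tends to zero by dominated convergence, and \eqref{eq:rule} follows.

\medskip
{\it Step 2: the two pairings.} In the unprimed coordinates, convolution with $\mu_a$ is the sum of the convolutions with $\gamma$ in $\bal_+$ and in $\bal_-$. Together with \eqref{eq:split}, this shows that the variables separate: $S_{\mu_a}=P^\eps_+\otimes P^\eps_-$, where $P_\pm^\eps$ is the pair propagator in $(\bal_\pm,\bbe_\pm)$. Let $T_\pm^\eps$ be the corresponding operators of Proposition~\ref{prop:two}. That proposition gives
\[
S_{\mu_a}f^\eps\simeq(T^\eps_+\otimes T^\eps_-)f^\eps
\]
for every product profile $f=f_+(\bal_+,\bbe_+)f_-(\bal_-,\bbe_-)$. Products span a dense subspace of $L^1(\RR^8)$, the map $f\mapsto f^\eps$ is an isometry, and both operators have norm at most $e^{2\sigma Z}$. The relation therefore holds for every $f\in L^1(\RR^8)$. For $f=F$ it reads
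\begin{equation}
\label{eq:pair}
S_{\mu_a}F^\eps\simeq F^\eps+W_+\int F^\eps d\bal_++W_-\int F^\eps d\bal_-+W_+W_-\iint F^\eps d\bal_+d\bal_- ,
\end{equation}
where $W_\pm$ is $W$ evaluated at the same arguments as $A_\pm$. The same reasoning gives the same formula, with primes, for $S_{\mu_b}F^\eps$. Finally $S_0F^\eps\simeq F^\eps$, since $\|S_0F^\eps-F^\eps\|\le Z\|H^\eps F^\eps\|$.

\medskip
{\it Step 3: the explicit form.} By \eqref{eq:MS} and Steps 1 and 2, $\hat M_2^\eps$ is asymptotic to $K(z)^2$ times a sum of seven terms: $F^\eps$, the last three terms of \eqref{eq:pair}, and their primed versions. To obtain $\widetilde M_2^\eps$ we multiply by $\exp(ic_ozQ/(\omega_0\eps))$. By \eqref{eq:Qsplit} this factor is $e_+e_-$, where $e_\pm=\exp(ic_oz\,\bal_\pm\cdot\bbe_\pm/(\omega_0\eps))$. In a term that contains $W_\pm$ we use $K(z)e_\pm W_\pm=A_\pm$, which is \eqref{eq:AW}. In a term that does not contain $W_\pm$ we replace $e_\pm$ by one. By the bound in \eqref{eq:W}, the resulting error in $L^1$ is at most a constant times
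\[
\eps^{-1}\int|\bal_\pm\cdot\bbe_\pm|\,F^\eps\,d\bv=O(\eps).
\]
The primed terms are treated in the same way.

It remains to compute the marginals of $F^\eps$. If $2R^{-2}=\rho_0^{-2}+r^{-2}$, then
\[
\int\phi^\eps_{\rho_0}(\bal_+-\bal_-)\,\phi^\eps_r(\bal_++\bal_-)\,d\bal_\pm=(\phi^\eps_{\rho_0}*\phi^\eps_r)(2\bal_\mp)=\tfrac12\phi^\eps_R(\sqrt2\,\bal_\mp),
\]
and the integral over both variables is $\frac14$. For the unprimed terms we have $(\bxi_1,\bxi_2)=(\bal_+-\bal_-,\bal_++\bal_-)$ with $\bzeta_1,\bzeta_2$ fixed, so $r=R=\rho_0$. This gives the second line of \eqref{eq:main}. For the primed terms we have $(\bxi_1,\bzeta_2)=(\bal'_+-\bal'_-,\bal'_++\bal'_-)$ with $\bzeta_1,\bxi_2$ fixed, so $r=r_0$ and $R=R_0$. This gives the third line.
\end{proof}

Step 1 explains why exactly two pairings survive. Scattering conserves the total momentum, so $\bzeta_1$ stays near zero and the resonance condition becomes $\bxi_2\cdot\bzeta_2=0$. Momentum transfers drawn from a density satisfy this condition with positive probability only if $\bzeta_2$ is never moved or $\bxi_2$ is never moved. These two cases are the two pairings.

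\section{The Scintillation Regime with Small Mirror Elements}
\label{sec:rev}

Suppose that $\rho_0$ is left unscaled in \eqref{eq:scaling}, so that the elements are comparable in size to the correlation length of the medium. Then \eqref{eq:hatM} and \eqref{eq:MS} hold with $F^\eps$ replaced by
\[
F_\eps=\phi^1_{\rho_0}(\bxi_1)\phi^1_{\rho_0}(\bxi_2)\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{r_0}(\bzeta_2)
=\tfrac14\phi^1_{\sqrt2\rho_0}(\bal_+)\phi^1_{\sqrt2\rho_0}(\bal_-)\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{r_0}(\bzeta_2).
\]

\begin{proposition}[Garnier and S\o lna {\cite[Proposition~5.6]{gs23}}]
Let $A$ now solve \eqref{eq:A} without its last term, with $A|_{z=0}=(2\pi)^4\phi^1_{\sqrt2\rho_0}(\bxi)$, and define $A_\pm$ as before. In the present regime,
\[
\widetilde M_2^\eps\big(\tfrac z\eps,\cdot\big)\simeq\tfrac14\,\phi^\eps_{r_0}(\bzeta_1)\phi^\eps_{r_0}(\bzeta_2)\,A_+A_- .
\]
\end{proposition}

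\begin{proof}
We repeat Step 1 with $E^\eps=(S_{\mu_a+\mu_b-\mu_c}-S_{\mu_a})F_\eps$. By \eqref{eq:HQ} we have $\|H^\eps F_\eps\|=O(1)$, so \eqref{eq:energy} holds. The remaining words are those that contain $b$ or $c$. Hence $\nu$-almost every $\bw=(\bw_1,\bw_2,\bw_3,\bw_4)$ has $\bw_3=\bo$ and $\bw_4\ne\bo$. In \eqref{eq:key} the point $\bw+\eps\bv$ is replaced by $\bw+(\bxi_1,\bxi_2,\eps\bzeta_1,\eps\bzeta_2)$. At this point $\eps H^\eps$ tends to $-\frac{c_o}{\omega_0}(\bw_2+\bxi_2)\cdot\bw_4$, which is nonzero for almost every $\bxi_2$. Thus $E^\eps\simeq0$.

The operator $S_{\mu_a}=P_+^\eps\otimes P_-^\eps$ acts separately on the two factors $\phi^1_{\sqrt2\rho_0}(\bal_\pm)$ of $F_\eps$. We use \eqref{eq:hlim}, Lemma~\ref{lem:S}(ii) and dominated convergence in the variables $\bbe_\pm/\eps$. They show that the propagated factors can be replaced by $S[h_{\bzeta,\Omega},\gamma](z)\phi^1_{\sqrt2\rho_0}$, with $\bzeta=\bbe_\pm/\eps$ and $\Omega=\Omega_2\pm\Omega_3$. The substitution \eqref{eq:AW} maps this function to the present $A$, and we conclude with \eqref{eq:Qsplit}.
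\end{proof}

\section{Conclusion}

We have proved the four-frequency expansion of \cite{gs23} in both versions of the scintillation regime, with an $L^1$ remainder that vanishes uniformly on bounded intervals of $z$. The frequency offsets and the two radii are arbitrary, and the moment equation need not be truncated. The passage from four waves to pairs of waves is contained in the single inequality \eqref{eq:key}. Because the argument assumes only $\hat C\in L^1$ and ends with dominated convergence, it provides no rate. Quantitative estimates under stronger hypotheses can be found in \cite{bn1,bn2}.

\end{document}
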